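\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{\textbf{How High Can a Bubble Go?}\\[4pt]
{\large A Short Proof of the Retention Theorems for Rational Bubbles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong, Wang, and Wu (2026) show that a sponsor's retained stake governs
whether a pure bubble exists, how its price moves, and when it collapses.
We give a simpler proof of their results at full strength. Taking suprema
in the two first-order conditions shows that the peak of any equilibrium
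price path is a stationary price for some stake no larger than those the
path uses. This one inequality yields both the collapse after an unlock
announcement and the ceiling on feasible prices. Below the ceiling, a
direct comparison traps each new price between its predecessor and the
lower stationary price, which gives feasibility and convergence together.
The argument uses no local stability analysis, no implicit
differentiation, and no second derivatives.
\end{abstract}

\begin{list}{}{}
\item \textbf{Keywords}: rational bubbles; retention; lockups;
overlapping generations.
\item \textbf{JEL Classification}: G12, G32, D82.
\end{list}
\newpage

\section{Introduction}

How high can the price of a token go when its market survives only as long
as an insider finds the upkeep worthwhile? A high price strengthens the
insider's incentive, because the insider holds tokens. It also makes buyers
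more demanding, because it takes more of their endowment. At the highest
price the token ever reaches, buyers cannot be compensated by further
appreciation. Upkeep alone must satisfy them. This observation is the basis
of our proof.

The setting is the overlapping-generations economy of
\citet{dongwangwu2026}, henceforth DWW. A sponsor holds a share $s$ of a
token without dividends and chooses, at a cost, the probability that the
token can be resold. DWW prove three theorems about this economy. Since
each has a claim to be their main result, we prove all three, under the
same numbers.

The first theorem gives a threshold $s_{\min}$ for the existence of a
positive stationary price. Let $\sigma(B)$ be the stake at which the price
$B$ is stationary. Then $s_{\min}$ is the minimum of $\sigma$, and under a
curvature condition any larger stake supports two stationary prices
$B_-<B_+$. The original arguments for these facts are already brief, and we
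only rewrite them in terms of the price. The simplification concerns the
other two theorems.

The second theorem says that paths starting below $B_+$ converge to $B_-$
and that no path can start above $B_+$. DWW construct a transition map and
differentiate it implicitly. They relate its slope at each fixed point to
the slope of an equilibrium gap, and they extend the resulting local signs
to three intervals. Prices above $B_+$ then require a separate limit
argument with two cases. We obtain the direction of motion at every price
below $B_+$ directly from the sponsor's marginal condition, and we exclude
higher prices by looking at the peak.

The third theorem says that the price drops to zero once it is known that
retention will eventually stay below some $\widehat s<s_{\min}$. DWW
introduce a family of transition maps and order them by retention. They use
the first theorem and the behavior near the endowment bound to show that
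prices must keep rising, and they reach a contradiction at the limit. We
need no transition map and no information about the direction of motion.

Our contribution is thus a method, and its main step is the following
\emph{peak inequality}:
\[
\text{if } s_t\leq s \text{ along a positive price path, then }
\sigma\Bigl(\sup_t B_t\Bigr)\leq s .
\]
It follows by taking suprema in the two first-order conditions.
Figure~\ref{fig:peak} shows its consequences. The peak must lie where the
curve $\sigma$ is at or below the level $s$. It therefore cannot exceed
$B_+$, and if $s<s_{\min}$ there is no positive path at all.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.15cm,y=1.15cm,font=\small]
\draw[->] (0,0) -- (8.4,0) node[right] {$B$};
\draw[->] (0,0) -- (0,3.4);
\draw[thick,domain=0.7:7.3,samples=80,smooth]
  plot (\x,{16/(\x*(8-\x))});
\node[right] at (7.3,3.1) {$\sigma(B)$};
\draw (0,1.641) node[left] {$s$} -- (8,1.641);
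\draw[dotted] (0,1) node[left] {$s_{\min}$} -- (4,1);
\draw[dashed] (1.5,1.641) -- (1.5,0) node[below] {$B_-$};
\draw[dashed] (6.5,1.641) -- (6.5,0) node[below] {$B_+$};
\draw[->,thick] (0.3,0.35) -- (1.3,0.35);
\draw[->,thick] (6.2,0.35) -- (1.7,0.35);
\node at (7.35,0.35) {no path};
\end{tikzpicture}
\caption{Required retention and the price.}
\label{fig:peak}
\begin{minipage}{\textwidth}
\vspace{.1in}\footnotesize Note: The drawing is schematic. Arrows give the
direction of the price under constant retention $s$. The supremum of every
positive path lies in $[B_-,B_+]$.
\end{minipage}
\end{figure}

Section~\ref{sec:lit} credits earlier work, Section~\ref{sec:model}
restates the model, and Section~\ref{sec:analysis} gives the results.
Sections~\ref{sec:discussion} and~\ref{sec:conclusion} comment on the
scope of the argument and conclude. Appendix~\ref{app:general} treats
nonlinear old-age utility. Appendix~\ref{app:proofs} contains the proofs,
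which invoke no result of DWW.

\section{Related literature}
\label{sec:lit}

The closest work is DWW, whose proofs are the only earlier ones we know.
The model, the threshold, and the conclusions of
Theorems~\ref{thm:existence}--\ref{thm:collapse},
Proposition~\ref{prop:two}, and Corollary~\ref{cor:range} are theirs. So
are the intermediate-value argument for existence and the convexity
argument for multiplicity. Like them, we finish the proof of convergence by
taking the limit of a monotone sequence.

A second source is the theory of pure bubbles begun by
\citet{samuelson1958} and \citet{tirole1985}. \citet{weil1987} lets the
bubble burst with an exogenous probability and finds the least survival
probability compatible with a positive price. In the classical exchange
economy the stationary price is the largest equilibrium price;
\citet[Proposition~1]{hiranotoda2024} derive this in closed form for
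Cobb--Douglas utility. \citet{bosilevanpham2025} characterize the
equilibrium set when the asset pays dividends. In these papers no agent
chooses the probability of survival. \citet{pagnotta2022} does make
security depend on the price, in a model of Bitcoin, and finds multiple
equilibria.

Finally, our tools are old. Comparing a function of today's price with a
function of tomorrow's is the offer-curve method of \citet{gale1973} and
\citet{grandmont1985}. Evaluating a monotone relation at a supremum is the
usual device behind maximum principles. We claim only the observation that
these tools replace the slope calculations and the comparison of transition
maps in DWW.

\section{The model}
\label{sec:model}

\subsection{Demographics and preferences}

A unit mass of two-period-lived agents is born at each date
$t=0,1,\dots$. An agent receives $e_1>0$ units of a perishable good in
youth and $e_2\geq0$ in old age, and values consumption by
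$u(c^y)+\gamma E[c^o]$, where $\gamma>0$.

\begin{assumption}[Young-age utility]
\label{ass:u}
On $(0,e_1]$, marginal utility $u'$ is continuous, positive, and strictly
decreasing. It tends to infinity at zero, and $u'(e_1)<\gamma$.
\end{assumption}

\subsection{The token and the sponsor}

One unit of a divisible token is outstanding, and it yields nothing except
its resale price. While its market is live, the old sell it to the young at
a price $B_t$. Once the market fails, the token is worthless for good.

A publicly known fraction $s_t\in[0,1]$ of generation $t$ forms the
sponsor. Its members buy tokens as price takers. They then jointly choose
the probability $q_t\in[0,1)$ that the market is live at $t+1$, at a total
utility cost $\psi(q_t)$ whose division does not depend on individual
holdings. Retention is a constant $s\in(0,1]$ unless we say otherwise.

\begin{assumption}[Maintenance technology]
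\label{ass:psi}
On $[0,1)$, marginal cost $\psi'$ is continuous and strictly increasing. It
tends to infinity at one, and $\psi'(0)\geq0$.
\end{assumption}

DWW impose in addition that $u$ and $\psi$ be twice continuously
differentiable with $u''<0<\psi''$. We will not need this.

\subsection{Timing}

At a live date, trade comes first. The sponsor, whose holdings are now
locked, next chooses $q_t$, and survival is drawn last. Buyers foresee this
choice. Conditional on survival, prices are deterministic.

\section{Equilibrium analysis}
\label{sec:analysis}

Assumptions~\ref{ass:u} and~\ref{ass:psi} are in force throughout this
section.

\subsection{Household pricing}

Facing $B_t>0$, a young agent chooses holdings $a\in[0,e_1/B_t)$ to
maximize the strictly concave function
$u(e_1-B_ta)+\gamma(e_2+q_tB_{t+1}a)$. The market clears when $a=1$ is
optimal, that is, when $B_t<e_1$ and
\begin{equation}
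B_t\,p(B_t)=q_tB_{t+1},
\qquad\text{where}\quad p(B)\equiv\frac{u'(e_1-B)}{\gamma}.
\label{eq:price}
\end{equation}
Thus $p(B)$ is the survival probability that buyers require if the price is
to stay at $B$. The function $p$ is continuous and strictly increasing on
$[0,e_1)$, starts at $\underline q\equiv p(0)\in(0,1)$, and tends to
infinity. Define $\overline B$ by $p(\overline B)=1$.

\subsection{The sponsor's post-trade problem}

The sponsor holds $s_t$ tokens and maximizes $s_t\gamma qB_{t+1}-\psi(q)$
over $q\in[0,1)$. By strict concavity, a positive $q_t$ is optimal exactly
when
\begin{equation}
\psi'(q_t)=s_t\gamma B_{t+1}.
\label{eq:sponsor}
\end{equation}
For constant $s$, the best response $\mathbf q(x)$ to a continuation price
$x$ is zero if $s\gamma x\leq\psi'(0)$ and is $(\psi')^{-1}(s\gamma x)$
otherwise. It is continuous, nondecreasing, and strictly increasing where
positive. For $q\in(0,1)$,
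\begin{equation}
q-\mathbf q(x)\quad\text{has the sign of}\quad\psi'(q)-s\gamma x.
\label{eq:sign}
\end{equation}
Indeed, this is the monotonicity of $\psi'$ when $\mathbf q(x)>0$, and both
expressions are positive when $\mathbf q(x)=0$.

If $B_t>0$, then \eqref{eq:price} forces $q_t>0$ and $B_{t+1}>0$. An
equilibrium with a positive price at one date is therefore, from that date
on, of the following kind.

\begin{definition}
A \emph{positive live path} from date $\tau$ is an infinite sequence
$(B_t,q_t)_{t\geq\tau}$ in $(0,e_1)\times(0,1)$ that satisfies
\eqref{eq:price} and~\eqref{eq:sponsor}. A constant one is a
\emph{positive stationary equilibrium}.
\end{definition}

The bubbleless outcome $B_t=q_t=0$ is always an equilibrium.

\subsection{Stationary equilibrium}

Define the \emph{required retention} at price $B$ by
\[
\sigma(B)\equiv\frac{\psi'(p(B))}{\gamma B},
\qquad B\in(0,\overline B).
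\]
By \eqref{eq:price} and~\eqref{eq:sponsor}, the positive stationary
equilibria are the pairs $(B,p(B))$ with $\sigma(B)=s$.

\begin{theorem}[Existence and minimum retention]
\label{thm:existence}
There is a positive stationary equilibrium exactly when
\[
s\geq s_{\min}\equiv\min_{0<B<\overline B}\sigma(B)
=\min_{\underline q<q<1}
\frac{\psi'(q)}{\gamma\,[e_1-(u')^{-1}(\gamma q)]}.
\]
In particular, one exists for some $s\in(0,1]$ exactly when
$s_{\min}\leq1$.
\end{theorem}

Counting the equilibria takes one more hypothesis.

\begin{assumption}[Curvature]
\label{ass:convex}
Both $u'$ and $\psi'$ are convex.
\end{assumption}

\begin{proposition}[Multiplicity]
\label{prop:two}
Let Assumption~\ref{ass:convex} hold and let $s>s_{\min}$. There are
exactly two positive stationary prices $B_-<B_+$. Moreover, $\sigma<s$ on
$(B_-,B_+)$ and $\sigma>s$ on $(0,B_-)\cup(B_+,\overline B)$.
\end{proposition}

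\subsection{Dynamics of the bubble price}

The next lemma links arbitrary paths to stationary ones. It needs neither
curvature nor constant retention.

\begin{lemma}[Peak inequality]
\label{lem:peak}
Consider a positive live path from date $\tau$ with $s_t\leq s$ for all
$t\geq\tau$. Then $M\equiv\sup_{t\geq\tau}B_t$ satisfies $M<\overline B$
and $\sigma(M)\leq s$.
\end{lemma}

The reasoning is easiest to see when the peak is attained. Buyers at that
date expect no gain, so they require a survival probability of at least
$p(M)$. The sponsor supplies it while holding a stake worth at most $sM$.
A stake of $s$ is therefore enough to induce $p(M)$ at the constant price
$M$.

\begin{theorem}[Dynamics of the bubble price]
\label{thm:dynamics}
Let Assumption~\ref{ass:convex} hold and let $s>s_{\min}$. Each
$B_0\in(0,B_+)$ starts a unique positive live path, and its price converges
monotonically to $B_-$. The path from $B_+$ is constant. No positive live
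path starts at $B_0\in(B_+,e_1)$: after finitely many steps,
\eqref{eq:price} and~\eqref{eq:sponsor} admit no continuation price below
$e_1$.
\end{theorem}

Two forces confine the price below $B_+$. Whether the stake falls short of
$\sigma(B)$ or exceeds it decides whether the price rises or falls. A
higher price today also requires a higher price tomorrow, so a path cannot
cross $B_-$.

\begin{corollary}[Retention and the feasible price range]
\label{cor:range}
Under Assumption~\ref{ass:convex}, the set of feasible positive initial
prices for $s>s_{\min}$ is $(0,B_+(s)]$, and $B_+(s)$ is strictly
increasing in $s$.
\end{corollary}

When the stake is below the threshold, no price can serve as the peak. This
gives the announcement effect.

\begin{theorem}[Unlock announcements and immediate collapse]
\label{thm:collapse}
Suppose that before trade at a live date $\tau$ it becomes common knowledge
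that $0\leq s_t\leq\widehat s$ for all $t\geq t_*$, where $t_*\geq\tau$ is
finite and $\widehat s<s_{\min}$. Then $B_\tau=0$ in every equilibrium.
\end{theorem}

\section{Discussion}
\label{sec:discussion}

Because the peak inequality ignores the order in which prices occur, it
also covers uncertainty that DWW exclude. Let prices and retention depend
on exogenous public signals, with $s_t\leq\widehat s<s_{\min}$ almost
surely for $t\geq t_*$. In \eqref{eq:price} and~\eqref{eq:sponsor},
$B_{t+1}$ is replaced by its expectation $E_tB_{t+1}$ given survival, and
\eqref{eq:sponsor} holds wherever $q_t>0$. Let $M$ and $\overline q$ be the
least constants that almost surely bound $B_t$ and $q_t$ for all
$t\geq t_*$. If $M>0$, then $\overline q>0$, and the two bounds
in~\eqref{eq:bounds} below hold with $s=\widehat s$ almost surely on
$\{q_t>0\}$. The proof of Lemma~\ref{lem:peak} then gives
$\widehat s\geq s_{\min}$, which is false. Hence $M=0$, and
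$B_tp(B_t)=q_tE_tB_{t+1}$ carries the zero price back to date $\tau$.
Sunspots cannot prevent the collapse.

The shorter route does omit some by-products of the original one. DWW
compute the slopes of the transition map at $B_\pm$, which give local rates
of convergence and divergence, and the derivatives of $B_\pm$ with respect
to $s$ and $\gamma$. None of these is part of the three theorems, and we do
not rederive them. Nor do we revisit their effort foundation or their
analysis of the governance externality.

\section{Conclusion}
\label{sec:conclusion}

A bubble must be sustainable at its peak without the help of appreciation.
The stationary requirement $\sigma$ therefore restricts every equilibrium
path. Its minimum is the threshold for existence and for collapse, and the
largest price at which it equals the sponsor's stake is the ceiling on
valuations. Continuity and monotonicity supply the rest, with convexity
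needed only to locate the prices at which $\sigma$ is below the stake.

\appendix
\numberwithin{equation}{section}

\section{Nonlinear old-age utility}
\label{app:general}

DWW also prove existence, multiplicity, and the dynamics for preferences
$u(c^y)+\gamma E[v(c^o)]$. The same short argument covers this case. Let
$v$ be concave and continuously differentiable on $[e_2,\infty)$ with
$v'>0$, and replace $u'(e_1)<\gamma$ in Assumption~\ref{ass:u} by
$u'(e_1)<\gamma v'(e_2)$. With $W(B)\equiv v(e_2+B)-v(e_2)$, the two
first-order conditions become
\begin{equation}
B_tu'(e_1-B_t)=\gamma q_tB_{t+1}W'(B_{t+1}),
\qquad
\psi'(q_t)=s_t\gamma W(B_{t+1}).
\label{eq:general}
\end{equation}
Redefine
\[
p(B)\equiv\frac{u'(e_1-B)}{\gamma W'(B)},
\qquad
\sigma(B)\equiv\frac{\psi'(p(B))}{\gamma W(B)},
\qquad
s_{\min}\equiv\min_{0<B<\overline B}\sigma(B),
\]
where again $p(\overline B)=1$ and $\underline q=p(0)$. In place of
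Assumption~\ref{ass:convex}, DWW impose two conditions:
\begin{enumerate}
\item[(a)] $\psi'$ is convex and $W\circ p^{-1}$ is concave on
$(\underline q,1)$;
\item[(b)] $BW'(B)$ is nondecreasing on $[0,e_1]$.
\end{enumerate}

\begin{proposition}[Nonlinear old-age utility]
\label{prop:general}
Theorem~\ref{thm:existence} holds with the redefined $s_{\min}$.
Proposition~\ref{prop:two} holds under \textup{(a)}. Lemma~\ref{lem:peak}
and Theorem~\ref{thm:collapse} hold under \textup{(b)}.
Theorem~\ref{thm:dynamics} and Corollary~\ref{cor:range} hold under
\textup{(a)} and \textup{(b)} together.
\end{proposition}

\section{Proofs}
\label{app:proofs}

\subsection{The baseline model}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The function $\sigma$ is positive and continuous on $(0,\overline B)$. It
tends to infinity at $0$ because $\psi'(\underline q)>0$, and at
$\overline B$ because $\psi'$ diverges at one. Its range is therefore
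$[s_{\min},\infty)$. Substituting $q=p(B)$ gives the second formula for
$s_{\min}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
The difference $\sigma(B)-s$ has the sign of $\psi'(p(B))-s\gamma B$. The
latter is convex in $B$, since $p$ is convex and $\psi'$ is increasing and
convex. It is positive near both ends of $(0,\overline B)$ and negative
where $\sigma=s_{\min}$. Such a function has exactly two zeros, is negative
between them, and is positive outside them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:peak}]
Let $\overline q\equiv\sup_{t\geq\tau}q_t$. By \eqref{eq:sponsor}
and~\eqref{eq:price}, for all $t\geq\tau$,
\begin{equation}
\psi'(q_t)\leq s\gamma M,
\qquad
B_t\,p(B_t)\leq\overline qM.
\label{eq:bounds}
\end{equation}
Since $\psi'$ diverges at $1$ and $p$ diverges at $e_1$, these bounds force
$\overline q<1$ and $M<e_1$. Take the supremum over $t$ in each bound
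separately. By continuity, $\psi'(\overline q)\leq s\gamma M$ and
$p(M)\leq\overline q$. Hence $M<\overline B$ and
$\psi'(p(M))\leq s\gamma M$, which says that $\sigma(M)\leq s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamics}]
Put $C(B)\equiv Bp(B)$ and $R(B)\equiv B\mathbf q(B)$. The price sequences
of positive live paths are the sequences in $(0,e_1)$ with
\[
R(B_{t+1})=C(B_t).
\]
Both functions are continuous and nondecreasing, and strictly increasing
where positive. In particular, each price has at most one successor.

On $(0,\overline B)$, \eqref{eq:sign} with $q=p(B)$ and $x=B$ shows that
$C(B)-R(B)$ has the sign of $\sigma(B)-s$. By Proposition~\ref{prop:two},
the prices $B_\pm$ are their own successors, and
\begin{align*}
R(B)<C(B)<C(B_-)=R(B_-)&\qquad\text{if }0<B<B_-,\\
R(B)>C(B)>C(B_-)=R(B_-)&\qquad\text{if }B_-<B<B_+.
\end{align*}
In either case the intermediate value theorem gives $B$ a successor
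strictly between $B$ and $B_-$. Every $B_0\in(0,B_+)$ thus starts an
infinite monotone path whose limit lies between $B_0$ and $B_-$. The limit
solves $C=R$ in $(0,B_+)$, so it is $B_-$.

Finally, any positive live path has $\sigma(M)\leq s$ by
Lemma~\ref{lem:peak}, and hence $B_0\leq M\leq B_+$. From $B_0>B_+$, the
sequence of successors in $(0,e_1)$ must therefore be finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
Theorem~\ref{thm:dynamics} gives the range. If $s_{\min}<s'<s$, then
$\sigma(B_+(s'))=s'<s$, so $B_+(s')<B_+(s)$ by
Proposition~\ref{prop:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
If $B_\tau>0$, the equilibrium is a positive live path from $\tau$, and so
also from $t_*$. Lemma~\ref{lem:peak}, applied from $t_*$, gives
$s_{\min}\leq\sigma(M)\leq\widehat s$. This contradicts
$\widehat s<s_{\min}$.
\end{proof}

\subsection{Nonlinear old-age utility}

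\begin{proof}[Proof of Proposition~\ref{prop:general}]
Since $W'$ is continuous, positive, and nonincreasing, the new $p$ is
continuous and strictly increasing, with $p(0)\in(0,1)$ and infinite limit
at $e_1$. By \eqref{eq:general}, stationary equilibria are again the pairs
$(B,p(B))$ with $\sigma(B)=s$. As $W$ is continuous and strictly increasing
with $W(0)=0$, the proof of Theorem~\ref{thm:existence} is unchanged.

In the variable $q=p(B)$, the difference $\sigma-s$ has the sign of
$\psi'(q)-s\gamma W(p^{-1}(q))$. This is convex under (a), and the proof of
Proposition~\ref{prop:two} applies.

Under (b), the bounds \eqref{eq:bounds} become
\[
\psi'(q_t)\leq s\gamma W(M),
\qquad
B_tu'(e_1-B_t)\leq\gamma\overline qMW'(M).
\]
They force $\overline q<1$ and $M<e_1$ as before, and taking suprema gives
$\psi'(\overline q)\leq s\gamma W(M)$ and $p(M)\leq\overline q$.
Lemma~\ref{lem:peak} and Theorem~\ref{thm:collapse} follow.

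For the dynamics, replace $s\gamma x$ by $s\gamma W(x)$ in the definition
of $\mathbf q$ and in \eqref{eq:sign}, and put
\[
C(B)\equiv Bu'(e_1-B)/\gamma,
\qquad
R(B)\equiv BW'(B)\,\mathbf q(B).
\]
Paths again solve $R(B_{t+1})=C(B_t)$. By (b), both functions keep their
continuity and monotonicity properties. Also,
$C(B)-R(B)=BW'(B)[p(B)-\mathbf q(B)]$ has the sign of $\sigma(B)-s$. The
proofs of Theorem~\ref{thm:dynamics} and Corollary~\ref{cor:range} use
nothing else about $C$ and $R$.
\end{proof}

\end{document}
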